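\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\C}{\mathbb{C}}
\newcommand{\KH}{\mathbb{H}}
\newcommand{\DK}{\widehat{\mathbb{H}}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tr}{\mathrm{tr}}
\DeclareMathOperator{\spn}{span}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}{Lemma}[section]

\begin{document}

\title[Commuting squares containing $\C$]
{Commuting squares containing $\C$: a short proof of Banica's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Banica proved that a finite dimensional commuting square whose smallest algebra is $\C$ gives a fixed point subfactor of a compact quantum group of Kac type. We give a short proof. Two basic constructions reproduce the square, tensored by a matrix algebra, so its tower is obtained by iterating a single homomorphism. The quantum group, the crossed product and the outerness of the action are all read off from the iterates.
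\end{abstract}

\maketitle

\section{Introduction}

Several familiar subfactors come from a non-degenerate commuting square of finite dimensional von Neumann algebras
\begin{equation}\label{square}
\begin{matrix}
A &\subset & X\cr
\cup &\ &\cup\cr
\C &\subset & B\end{matrix}
\end{equation}
In a vertex model $A$ and $B$ are matrix algebras, whose relative position is given by a biunitary. In a spin model they are maximal abelian in $X=M_n(\C)$, and their position is given by a complex Hadamard matrix. They can also be a finite dimensional Kac algebra and its dual, in the regular representation. See \cite{js}, \cite{ba}.

Banica showed that one quantum group construction accounts for all such subfactors.

\begin{theo}[Banica \cite{ba}]\label{main}
Let $N\subset M$ be the vertical subfactor of the square \eqref{square}. There are a compact quantum group $G$ of Kac type, an action of $G$ on $B$ which is ergodic on the center, and an outer action of $\widehat{G}$ on the hyperfinite $II_1$ factor $R$, such that
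$$(N\subset M)\ \simeq\ \big(R\subset (B\otimes (R\rtimes\widehat{G}))^G\big).$$
\end{theo}

As in \cite{ba}, ergodicity on the center means $Z(B)\cap B^G=\C$ and outerness means $R'\cap(R\rtimes\widehat{G})=\C$. We prove this theorem together with its companion from \cite{ba}, which says that $X=(B\otimes(A\rtimes\widehat{G}))^G$.

The original proof begins with the companion statement. Basic constructions in both directions turn the square into a vertex model, whose minimal Hopf algebra model \cite{ver} gives $G$. The action on $B$ comes from the quantum automorphism group of $B$, and the action on $A$ from a duality theorem for minimal models. The passage to the subfactor uses a theory of equivariant basic constructions. Outerness is deduced from the computation in \cite{ver} of the relative commutants of vertex model subfactors. The later account in \cite[Chapter 16]{book} outlines the same route, and we know of no other proof.

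None of these tools is used below. We work with the vertical tower only, and we make three observations.

(1) The even terms of the tower are $B\to B\otimes D\to B\otimes D\otimes D\to\cdots$, where $D$ is a matrix algebra and every arrow is $\varphi\otimes\id$, for a single homomorphism $\varphi:B\to B\otimes D$.

(2) The coefficients of the iterates of $\varphi$ generate a Hopf algebra $H\subset\prod_nD^{\otimes n}$, whose comultiplication is the identification $D^{\otimes(m+n)}=D^{\otimes m}\otimes D^{\otimes n}$. This defines $G$ and its action on $B$.

(3) Replacing $B$ by $H$ in the tower gives $R\rtimes\widehat{G}$. The coaction $B\to B\otimes H$, applied at each level, is then the required isomorphism. Averaging over the unitaries of $D^{\otimes n}$ acts on $H$ as $n$ steps of a lazy random walk, and the convergence of this walk gives outerness.

The ingredients have precedents. The corner isomorphism behind (1) is the usual shift by two in a Jones tower. Tensor product descriptions of the tower are classical for vertex and spin models \cite{js}, and for abelian $B$ towers of the form (1), with $\varphi$ varying from level to level, are used by Bisch and Nicoara \cite{bn}. The algebra in (2) is a Hopf image in the sense of \cite{ver}, \cite{bb}; its description by tensor powers is that of Skalski and So{\l}tan \cite[\S 4]{ss}. The product type action, its outerness and the statement of Lemma \ref{fixed} are due to Banica \cite{ba}. Other outerness proofs for actions of this kind were given by Vaes \cite[Theorem 8.2]{va2} and, by Perron--Frobenius theory, by Kitamura \cite{ki}. The convergence of the random walk is a variant of the Ces\`aro limit theorem of Banica, Franz and Skalski \cite{bfs}. Our contribution is the direct route (1)--(3) to the theorem. We use none of the results just listed: the only outside input is the basic theory of Jones towers and of compact quantum groups, stated where it is needed.

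In \S 2 we describe fixed point algebras, and we write product type crossed products as inductive limits. In \S 3 we compute the tower and prove Theorem \ref{main}. The averaging argument is in the appendix \S 4, which depends only on \S 2.

\section{Fixed point algebras and crossed products}

Homomorphisms are unital and $*$-preserving, and traces are normalised. Recall that between von Neumann algebras with faithful normal traces, a trace preserving homomorphism defined on a weakly dense $*$-subalgebra extends to a normal embedding. We need three standard facts on quantum groups.

\smallskip

(A) (\cite{wo}, \cite[Chapter 1]{nt}.) Let $C$ be a $C^*$-algebra generated by the entries of a unitary matrix $v=(v_{ij})$ with $v_{ij}=v_{ij}^*$. Assume that there is a homomorphism $\Delta:C\to C\otimes_{\min}C$ with $\Delta(v_{ij})=\sum_lv_{il}\otimes v_{lj}$. Then the algebra $H$ generated by the $v_{ij}$ is a Hopf $*$-algebra, with counit $\varepsilon(v_{ij})=\delta_{ij}$ and antipode $S(v_{ij})=v_{ji}$. It has a faithful tracial state $h$ with $(h\otimes\id)\Delta=(\id\otimes h)\Delta=h(\cdot)1$. In other words, $H$ defines a compact quantum group $G$ of Kac type.

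We fix such an $H$ in this section. Let $l^2$ be the GNS space of $h$, with cyclic vector $\Omega$, and let $\KH=H''\subset\BB(l^2)$.

\smallskip

(B) (\cite{bs}.) For a representation $\rho$ of $H$ on a Hilbert space $K$, the formula
$$U_\rho(x\Omega\otimes\xi)=\big((\id\otimes\rho)\Delta(x)\big)(\Omega\otimes\xi)$$
defines a unitary on $l^2\otimes K$. The GNS representation gives the multiplicative unitary $V$. Its first leg generates the dual Kac algebra $\DK$, a countable product of matrix algebras with comultiplication $\widehat{\Delta}(y)=V^*(1\otimes y)V$. Every $U=U_\rho$ lies in $\DK\otimes\BB(K)$ and satisfies $(\widehat{\Delta}\otimes\id)U=U_{13}U_{23}$.

\smallskip

(C) (\cite[2.1, 2.2, 2.7]{va1}.) An action of $\widehat{G}$ on a von Neumann algebra $Q$ is a normal embedding $\alpha:Q\to\DK\otimes Q$ with $(\widehat{\Delta}\otimes\id)\alpha=(\id\otimes\alpha)\alpha$. The crossed product $P=Q\rtimes\widehat{G}\subset\BB(l^2)\otimes Q$ is generated by $\alpha(Q)$ and by $\KH\otimes1$, which we identify with $\KH$. It carries the dual action $\widehat{\alpha}:P\to\KH\otimes P$, a normal embedding which equals $\Delta$ on $\KH$ and satisfies $\{p\mid\widehat{\alpha}(p)=1\otimes p\}=\alpha(Q)$.

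\smallskip

Let $B$ be a finite dimensional $C^*$-algebra with a basis $(b_i)$ such that $\beta(b_j)=\sum_ib_i\otimes v_{ij}$ defines a homomorphism $\beta:B\to B\otimes H$. Then $(\beta\otimes\id)\beta=(\id\otimes\Delta)\beta$, so $\beta$ is an action of $G$. The fixed point algebra is the von Neumann algebra
$$(B\otimes P)^G=\{z\in B\otimes P\mid(\beta\otimes\id)z=(\id\otimes\widehat{\alpha})z\}.$$
An element $z=\sum_ib_i\otimes p_i$ belongs to it if and only if
\begin{equation}\label{eigen}
\widehat{\alpha}(p_i)=\sum_jv_{ij}\otimes p_j\quad\text{for all }i.
\end{equation}
The definition in \cite{kac}, \cite{ba} reads $\sum_i\widehat{\alpha}(p_i)(v_{ij}\otimes1)=1\otimes p_j$ for all $j$, once the two legs of $\widehat{\alpha}$ are put in our order. Since $v$ is unitary, this is the same condition.

\begin{lemm}\label{fixed}
$(B\otimes(Q\rtimes\widehat{G}))^G=\spn\,\beta(B)(1\otimes\alpha(Q))$.
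\end{lemm}

\begin{proof}
The algebra on the left contains $\beta(B)$ and $1\otimes\alpha(Q)$. Conversely, let $z$ satisfy \eqref{eigen} and put $q_j=\sum_iv_{ij}p_i$. Then
$$\widehat{\alpha}(q_j)=\sum_{i,l,m}v_{il}v_{im}\otimes v_{lj}p_m=1\otimes q_j,$$
so $q_j\in\alpha(Q)$. Also $\sum_jv_{ij}q_j=p_i$, that is, $z=\sum_j\beta(b_j)(1\otimes q_j)$.
\end{proof}

Now let $D\neq\C$ be a full matrix algebra. Put $D_n=D^{\otimes n}$ and embed $D_n$ in $D_{n+1}=D\otimes D_n$ by $r\mapsto1\otimes r$. The tracial completion of $\bigcup_nD_n$ is the hyperfinite factor $R$. Given a homomorphism $\pi:H\to D$, define $\pi_n:H\to D_n$ and $\psi_n:H\to H\otimes D_n$ by
$$\pi_0=\varepsilon,\qquad\pi_{n+1}=(\pi\otimes\pi_n)\Delta,\qquad\psi_n=(\id\otimes\pi_n)\Delta.$$
With $\psi=\psi_1$, coassociativity gives $\psi_{n+1}=(\psi\otimes\id)\psi_n$. Put $U_n=U_{\pi_n}\in\DK\otimes D_n$ and
$$j_n:H\otimes D_n\to\BB(l^2)\otimes R,\qquad j_n(y)=U_n^*yU_n.$$
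Note that $j_0(x)=x$. Let $E:\BB(l^2)\otimes R\to R$ be the slice by the vector state of $\Omega$.

\begin{prop}\label{crossed}
(i) We have $j_{n+1}\circ(\psi\otimes\id)=j_n$.

(ii) There is an action $\alpha$ of $\widehat{G}$ on $R$ with $\alpha(r)=j_n(1\otimes r)$ for $r\in D_n$.

(iii) The algebras $j_n(H\otimes D_n)$ increase, and their union is weakly dense in $P=R\rtimes\widehat{G}$.

(iv) $\tau=\tr\circ E$ is a faithful normal trace on $P$, with $\tau\circ j_n=h\otimes\tr$. Moreover $E(x\alpha(r))=h(x)r$ for $x\in H$ and $r\in D_n$.
\end{prop}

\begin{proof}
(i) The formula in (B) gives $U_1(x\otimes1)=\psi(x)U_1$ and $U_{n+1}=(U_1)_{12}(U_n)_{13}$. Hence
$$j_{n+1}(\psi(x)\otimes r)=(U_n)_{13}^*(x\otimes1\otimes r)(U_n)_{13}=j_n(x\otimes r).$$

(ii) By (i), $\alpha$ is well defined on $\bigcup_nD_n$. Choose a faithful normal trace $t$ on $\DK$. Since $U_n\in\DK\otimes D_n$ we have $(t\otimes\tr)\alpha=\tr$, so $\alpha$ extends to a normal embedding $R\to\DK\otimes R$. For $r\in D_n$ and $U=U_n$, both $(\widehat{\Delta}\otimes\id)\alpha(r)$ and $(\id\otimes\alpha)\alpha(r)$ are equal to $U_{23}^*U_{13}^*(1\otimes1\otimes r)U_{13}U_{23}$.

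(iii) By (i) the algebras increase and $j_n(\psi_n(x))=x$. In Sweedler's notation
$$x\otimes r=\sum\psi_n(x_{(1)})\big(1\otimes\pi_n(Sx_{(2)})r\big),$$
so $j_n(H\otimes D_n)=\spn H\alpha(D_n)$.

(iv) The unitary $U_n$ fixes the vectors $\Omega\otimes\xi$, so $E\circ j_n=h\otimes\id$. Thus $\tau\circ j_n=h\otimes\tr$, and the normal state $\tau$ is a trace by (iii). Also $E(x\alpha(r))=(h\otimes\id)(\psi_n(x)(1\otimes r))=h(x)r$. It follows that $\alpha\circ E=(h\otimes\id)\widehat{\alpha}$ on the elements $x\alpha(r)$, hence on $P$. As $h$ is faithful on $\KH$, the trace $\tau$ is faithful.
\end{proof}

We call $\alpha$ the product type action of $\pi$.

\section{Towers of commuting squares containing $\C$}

We first spell out the setting of Theorem \ref{main}; see \cite{ghj}, \cite[Chapters 3, 5]{js}. The algebra $X$ in \eqref{square} carries a faithful trace $\tr$, which is a Markov trace for $B\subset X$. The commuting square condition is $\tr(ab)=\tr(a)\tr(b)$ for $a\in A$, $b\in B$, and non-degeneracy means $X=\spn AB=\spn BA$. Let
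$$X_0=B\ \subset\ X_1=X\ \subset\ X_2\ \subset\ X_3\ \subset\ \cdots$$
be the Jones tower, with Jones projections $e_n\in X_{n+1}$, $n\geq1$. Then $e_n$ commutes with $X_{n-1}$, and for a constant $\lambda>0$ we have $e_1e_2e_1=\lambda e_1$, $e_2e_1e_2=\lambda e_2$ and
$$X_{n+1}=\spn X_ne_nX_n,\quad e_nX_{n+1}e_n=X_{n-1}e_n,\quad\tr(xe_n)=\lambda\,\tr(x)\ \ (x\in X_n).$$
The algebras $A_0=\C$, $A_1=A$, $A_{n+1}=\langle A_n,e_n\rangle$ form the Jones tower of $\C\subset A$, with the same projections, so they satisfy the same relations. The vertical subfactor $N\subset M$ is the tracial completion of $\bigcup_nA_n\subset\bigcup_nX_n$. As in \cite{ba}, it is understood to be an inclusion of $II_1$ factors. In particular $A\neq\C$.

Put $D=A_2$ and $e=e_1$. Being the basic construction for $\C\subset A$, the algebra $D$ is a full matrix algebra of size $\dim A$, and $e$ is a minimal projection in it.

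\begin{lemm}\label{tower}
There is a homomorphism $\varphi:B\to B\otimes D$ with
\begin{equation}\label{phi}
(\tr\otimes\id)\varphi(b)=\tr(b)1,\qquad\varphi(b)(1\otimes e)=b\otimes e,
\end{equation}
and there are trace preserving identifications $X_{2n}=B\otimes D_n$ under which $A_{2n}=1\otimes D_n$ and the inclusion $X_{2n}\subset X_{2n+2}$ is $\varphi\otimes\id$.
\end{lemm}

\begin{proof}
Step I. The element $w=\lambda^{-1/2}e_1e_2\in A_3$ satisfies $w^*w=e_2$ and $ww^*=e$. Since $e_2$ commutes with $X$, the map $\kappa(x)=wxw^*$ is a homomorphism $X\to eX_3e$. It multiplies the trace by $\lambda=\tr(e)$, so it is injective. We have $e_2X_3e_2=Xe_2$ and $e_2A_3e_2=Ae_2$, and $\kappa(b)=be$ for $b\in B$ because $B$ commutes with $w$. Therefore
$$\kappa(X)=eX_3e,\qquad\kappa(A)=eA_3e,\qquad\kappa(B)=eX_2e.$$
Choose matrix units $f_{ij}$ for $D$ with $f_{11}=e$. For any $*$-algebra $Y$ containing $D$ unitally, $y\otimes f_{ij}\mapsto f_{i1}yf_{1j}$ is an isomorphism $eYe\otimes D\to Y$. So $\theta(x\otimes f_{ij})=f_{i1}\kappa(x)f_{1j}$ is a trace preserving isomorphism of squares
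$$\theta:\begin{pmatrix}
A\otimes D&\subset&X\otimes D\cr
\cup&\ &\cup\cr
1\otimes D&\subset&B\otimes D\end{pmatrix}\longrightarrow
\begin{pmatrix}
A_3&\subset&X_3\cr
\cup&\ &\cup\cr
A_2&\subset&X_2\end{pmatrix}$$
with $\theta(1\otimes d)=d$ and $\theta(b\otimes e)=be$.

Step II. Let $\varphi$ be the restriction of $\theta^{-1}$ to $B\subset X_2$. Then $\varphi(b)(1\otimes e)=\theta^{-1}(be)=b\otimes e$. The other formula in \eqref{phi} says that $\tr(bd)=\tr(b)\tr(d)$ for $d\in D$. It is enough to take $d=aea'$ with $a,a'\in A$, and then $\tr(bd)=\lambda\,\tr(aa'b)=\lambda\,\tr(aa')\tr(b)=\tr(d)\tr(b)$.

Step III. The Jones tower of $B\otimes D\subset X\otimes D$ is $(X_m\otimes D)_m$, with projections $e_m\otimes1$. That of $X_2\subset X_3$ is $(X_{m+2})_m$, with projections $e_{m+2}$. A tower is determined by its first inclusion and the trace. So, with $X_\infty=\bigcup_mX_m$, the map $\theta$ extends to a trace preserving isomorphism $X_\infty\otimes D\to X_\infty$ sending $e_m\otimes1$ to $e_{m+2}$. It maps $X_m\otimes D$ onto $X_{m+2}$ and $A_m\otimes D$ onto $A_{m+2}$.

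Define $\theta_n:X_\infty\otimes D_n\to X_\infty$ by $\theta_0=\id$ and $\theta_{n+1}=\theta_n\circ(\theta\otimes\id)$. Then $\theta_n$ maps $B\otimes D_n$ onto $X_{2n}$ and $1\otimes D_n$ onto $A_{2n}$, and $\theta_{n+1}(\varphi(b)\otimes r)=\theta_n(b\otimes r)$.
\end{proof}

From now on we make these identifications. In particular $N=R$ and $A\subset D=D_1$. The following statement contains Theorem \ref{main}.

\begin{theo}\label{precise}
There are a Hopf $*$-algebra $H$ as in (A), a trace preserving action $\beta:B\to B\otimes H$, and a homomorphism $\pi:H\to D$ with product type action $\alpha$, such that:

(i) There is a trace preserving isomorphism $\Phi:M\to(B\otimes(R\rtimes\widehat{G}))^G$ with $\Phi(b)=\beta(b)$ for $b\in B$ and $\Phi(r)=1\otimes\alpha(r)$ for $r\in N=R$.

(ii) The action $\alpha$ is outer, and $Z(B)\cap B^G=\C$.

(iii) The action $\alpha$ restricts to $A$, and $\Phi$ carries the square \eqref{square} onto
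$$\begin{matrix}
1\otimes\alpha(A)&\subset&(B\otimes(A\rtimes\widehat{G}))^G\cr
\cup&\ &\cup\cr
\C&\subset&\beta(B)\end{matrix}$$
\end{theo}

\begin{proof}
We first construct $H$, $\beta$ and $\pi$. Let $\varphi_n:B\to B\otimes D_n$ be the inclusion $X_0\subset X_{2n}$. By Lemma \ref{tower},
\begin{equation}\label{iterates}
\varphi_0=\id,\quad\varphi_1=\varphi,\quad\varphi_{m+n}=(\varphi_m\otimes\id)\varphi_n,\quad(\tr\otimes\id)\varphi_n=\tr(\cdot)1.
\end{equation}
Let $\DD=\prod_{n\geq0}D_n$ be the $C^*$-algebra of bounded sequences, and consider the homomorphism $\beta=(\varphi_n)_n:B\to B\otimes\DD$. Choose an orthonormal basis $(b_i)$ of $(B,\tr)$ consisting of self-adjoint elements, and write $\beta(b_j)=\sum_ib_i\otimes v_{ij}$. The $v_{ij}$ are self-adjoint, and
$$\sum_lv_{li}v_{lj}=(\tr\otimes\id)\beta(b_ib_j)=\delta_{ij}1.$$
Thus $v^*v=1$, and $v$ is unitary because each $D_n$ is finite dimensional. Consider the homomorphism
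$$\Delta:\DD\to\prod_{m,n\geq0}D_m\otimes D_n,\qquad(x_n)_n\mapsto(x_{m+n})_{m,n}.$$
Its target contains $\DD\otimes_{\min}\DD$, and \eqref{iterates} says that $\Delta(v_{ij})=\sum_lv_{il}\otimes v_{lj}$. So (A) applies to the $C^*$-algebra generated by the $v_{ij}$. This gives $H\subset\DD$, and $\beta$ is a trace preserving action as in \S 2. Let $\pi:H\to D$ be the coordinate of index $1$, so that $\varphi=(\id\otimes\pi)\beta$. The coordinate of index $0$ is $\varepsilon$, so by the definition of $\Delta$ the map $\pi_n$ of \S 2 is the coordinate of index $n$.

(i) Let $P=R\rtimes\widehat{G}$ and $j_n$ be as in Proposition \ref{crossed}. Define $\Phi$ on $X_{2n}$ as the composition
$$B\otimes D_n\xrightarrow{\ \beta\otimes\id\ }B\otimes H\otimes D_n\xrightarrow{\ \id\otimes j_n\ }B\otimes P.$$
Applying $\pi$ to the last leg of $(\beta\otimes\id)\beta=(\id\otimes\Delta)\beta$ gives $(\beta\otimes\id)\varphi=(\id\otimes\psi)\beta$. Together with $j_{n+1}\circ(\psi\otimes\id)=j_n$, this shows that the definitions for $n$ and $n+1$ agree. Both arrows preserve the traces, so $\Phi$ extends to a normal embedding $M\to B\otimes P$. By construction $\Phi(b)=\beta(b)$ and $\Phi(r)=1\otimes\alpha(r)$. Since $B$ and $N$ generate $M$, Lemma \ref{fixed} shows that $\Phi(M)=(B\otimes P)^G$.

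(ii) The $\pi_n$ are the coordinates of $H\subset\DD$, so $\bigcap_n\ker\pi_n=0$. The second formula in \eqref{phi} says that $\pi(v_{ij})e=\delta_{ij}e$, so $\pi(x)e=\varepsilon(x)e$ for all $x\in H$. By Theorem \ref{outer} below, $\alpha$ is outer. If $b\in Z(B)$ and $\beta(b)=b\otimes1$, then $\varphi_n(b)=b\otimes1$ is central in $X_{2n}=B\otimes D_n$ for every $n$. Hence $b\in Z(M)=\C$.

(iii) Let $a\in A$. Apply $\Phi$ to the relation $ab_j\in\spn BA$ and take the coefficient of $b_i$. This gives $\alpha(a)v_{ij}\in\spn H\alpha(A)$, and therefore $H\alpha(A)H\subset\spn H\alpha(A)$. By Proposition \ref{crossed} (iv) we get $E(x\alpha(a)y)\in A$ for all $x,y\in H$. These elements are the slices of $\alpha(a)\in\DK\otimes D$ by the vector functionals of the dense subspace $H\Omega$, so $\alpha(a)\in\DK\otimes A$. Now Lemma \ref{fixed} with $Q=A$ gives $\Phi(X)=\spn\,\beta(B)(1\otimes\alpha(A))=(B\otimes(A\rtimes\widehat{G}))^G$.
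\end{proof}

As in \cite{ba}, one can then read off the standard invariant of $N\subset M$ from the general computation for fixed point subfactors in \cite{kac}.

\section{Appendix: Outerness by averaging}

We keep the notation of Proposition \ref{crossed}.

\begin{theo}\label{outer}
Assume that $\bigcap_{n\geq0}\ker\pi_n=0$, and that there is a nonzero $e\in D$ with $\pi(x)e=\varepsilon(x)e$ for all $x\in H$. Then $\alpha(R)'\cap P=\C$.
\end{theo}

\begin{proof}
Consider the operator $T=(\id\otimes\tr)\psi$ on $H$. Its powers are $T^n=(\id\otimes\tr)\psi_n$.

Step I. We show that $\|T^nx-h(x)1\|_2\to0$ for every $x\in H$. By invariance of $h$, we have $h\circ T=h$ and the homomorphism $\psi$ preserves $2$-norms. Also, $Ty\otimes1$ is the orthogonal projection of $\psi(y)$ onto $H\otimes1$.

Suppose that $Ty=\mu y$ with $y\neq0$ and $|\mu|\geq1$. Then the projection does not shorten $\psi(y)$, so $\psi(y)=\mu y\otimes1$. But $\psi(y)(1\otimes e)=y\otimes e$, so $\mu=1$. Hence $\psi_n(y)=y\otimes1$ for all $n$. Applying $\varepsilon\otimes\id$ gives $\pi_n(y-\varepsilon(y)1)=0$ for all $n$, so $y$ is a scalar.

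The polynomials of degree at most $d$ in the $v_{ij}$ which lie in $\ker h$ form a finite dimensional $T$-invariant space containing no nonzero scalar. So the eigenvalues of $T$ on this space have modulus less than $1$, and $T^n\to0$ on it. For large $d$ it contains $x-h(x)1$.

Step II. Let $z\in\alpha(R)'\cap P$, and let $y=j_m(x\otimes r)$ with $x\in H$ and $r\in D_m$. By Proposition \ref{crossed} (i) we have $y=j_{m+n}(\psi_n(x)\otimes r)$ for every $n$. Averaging over the unitary group of the matrix algebra $D_{m+n}$ gives
$$\int\alpha(u)\,y\,\alpha(u)^*\,du=\tr(r)\,j_{m+n}(T^nx\otimes1).$$
Since $z$ commutes with each $\alpha(u)$ and $\tau$ is a trace, we get
$$\tau(zy)=\tr(r)\,\tau\big(z\,j_{m+n}(T^nx\otimes1)\big).$$
The maps $j_{m+n}$ preserve $2$-norms, so by Step I the right side tends to $\tr(r)h(x)\tau(z)=\tau(y)\tau(z)$ as $n\to\infty$. Thus $z-\tau(z)1$ is orthogonal to a weakly dense $*$-subalgebra of $P$, and $z=\tau(z)1$.
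\end{proof}

\end{document}
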